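\documentclass[12pt,a4paper]{article}
\usepackage[textwidth=16cm,textheight=23cm,marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\id}{id}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ccE}{\mathcal{E}}
\newcommand{\ccH}{\mathcal{H}}
\newcommand{\ccL}{\mathcal{L}}
\newcommand{\ccO}{\mathcal{O}}
\newcommand{\ccR}{\mathcal{R}}
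\newcommand{\Gor}{\mathrm{Gor}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\Ksch}[1]{\mathfrak{K}^{\mathrm{sch}}_{#1}}
\newcommand{\Kflat}[1]{\mathfrak{K}^{\mathrm{flat}}_{#1}}
\newcommand{\Ups}[1]{\Upsilon^{i,j}_{#1}}
\newcommand{\linspan}[1]{\left\langle #1\right\rangle}
\newcommand{\hook}{\mathbin{\lrcorner}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Cactus scheme, flat extensions,\\ and catalecticants of constant rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buczy\'nski and Keneshlou proved that for $d\geqslant 2r$ catalecticant minors
define the $r$-th cactus scheme of the $d$-th Veronese variety away from the
$(r-1)$-th one. They also identified this locus with an open subscheme of a
projective bundle over the Gorenstein Hilbert scheme.
We give a short proof of both statements, in every characteristic.
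The module of rows of a catalecticant matrix of constant rank carries commuting
multiplication operators, and these turn it into the coordinate ring of the
required family of finite schemes.
Neither the theorems of Macaulay and Gotzmann nor the set-theoretic version of
the result are used. The same method settles the case $d=2r-1$.
\end{abstract}

\medskip
{\footnotesize
\noindent\textbf{keywords:}\\
cactus scheme, catalecticant matrix, flat extension, Hilbert scheme of points,
Gorenstein algebra.\par}

\tableofcontents

\section{Introduction}\label{sec_intro}

The base field $\kk$ is algebraically closed, and its characteristic is arbitrary.

Fix a vector space $V$ of dimension $n+1$, and write $S_e=S^eV^*$ for the forms
of degree $e$ in the coordinates $\alpha_0,\dotsc,\alpha_n$ of $\PP V$.
The dual space of $S_e$ is denoted by $S^{(e)}V$, and
$\nu_d\colon \PP V\to\PP(S^{(d)}V)$ is the Veronese embedding of degree
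$d\geqslant1$. The letters $i$ and $j$ always stand for non-negative integers with
\[
   i+j=d.
\]
The \emph{catalecticant} of $F\in S^{(d)}V$ is the bilinear form
$(p,q)\mapsto F(pq)$ on $S_i\times S_j$.
We view it as a matrix with rows indexed by a basis of $S_i$ and columns indexed
by a basis of $S_j$. Its minors of size $r+1$ define a closed subscheme
$\Ups{r}\subset\PP(S^{(d)}V)$. The products $pq$ span $S_d$, so
$\Ups{0}=\emptyset$.

These schemes have been studied from several directions:
\begin{itemize}
\item For $i,j\geqslant1$ the scheme $\Ups{1}$ is the Veronese variety
  \cite{Puc98}. For $i,j\geqslant2$ and $\kk=\mathbb{C}$ the scheme $\Ups{2}$
  is its secant variety \cite{Rai13}.
\item For $i,j\geqslant r$ the support of $\Ups{r}$ is the \emph{cactus variety},
  which is swept out by the linear spans of subschemes of $\nu_d(\PP V)$ of
  length at most $r$ \cite[Thm~1.5]{BB14}, \cite{BJ17}.
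\item Buczy\'nski and Keneshlou \cite{BK24} defined scheme structures on the
  cactus variety and compared them with $\Ups{r}$. These structures can be
  non-reduced \cite[Cor.~7.7]{Osz26}.
\end{itemize}
The aim of this article is a simpler proof of the two main theorems of \cite{BK24}.

\subsection{Equations of the cactus scheme}

The cactus scheme $\Ksch{r}=\Ksch{r}(\nu_d(\PP V))$ is built from the linear
spans of families of finite schemes over possibly non-reduced bases.
Allowing only flat families gives $\Kflat{r}=\Kflat{r}(\nu_d(\PP V))$.
Both are recalled in Definition~\ref{def_cactus}.
For schemes $X$ and $Y$ closed in the same ambient space, $X\setminus Y$ is the
open subscheme of $X$ complementary to the support of $Y$.

\begin{theorem}[cf.~{\cite[Thm~1.1]{BK24}}]\label{thm_minors}
Let $r\geqslant1$.
\begin{enumerate}
\item\label{item_inclusion}
  For all $i$ and $j$ there are inclusions of schemes
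  $\Kflat{r}\subset\Ksch{r}\subset\Ups{r}$.
\item\label{item_equality}
  If $i,j\geqslant r$, then there are equalities of schemes
  \[
    \Kflat{r}\setminus\Kflat{r-1}
    =\Ksch{r}\setminus\Ksch{r-1}
    =\Ups{r}\setminus\Ups{r-1}.
  \]
\end{enumerate}
\end{theorem}

In \cite{BK24}, Item~\ref{item_inclusion} is proved for
$r-1\leqslant i\leqslant d-1$, and the general case is stated as an expectation.

\subsection{Comparison with the Gorenstein Hilbert scheme}

Let $\ccH$ be the Hilbert scheme of subschemes of $\PP V$ of length $r$, and let
$\ccH^{\Gor}\subset\ccH$ be the open subscheme of the Gorenstein ones.

\begin{theorem}[{\cite[Thm~1.2]{BK24}}]\label{thm_hilbert}
Let $i,j\geqslant r\geqslant1$. There are a vector bundle $\ccE$ on $\ccH^{\Gor}$
and a closed subset $Z^{\Gor}\subset\PP(\ccE)$ with the following properties:
\begin{itemize}
\item $\PP(\ccE)\setminus Z^{\Gor}\to\ccH^{\Gor}$ is a smooth surjection,
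\item $\PP(\ccE)\setminus Z^{\Gor}\simeq\Ups{r}\setminus\Ups{r-1}$ as schemes.
\end{itemize}
\end{theorem}

The hypothesis $i,j\geqslant r$ forces $d\geqslant2r$.
The case $d=2r-1$ is left open at the end of \cite{BK24}; for its set-theoretic
side see \cite[\S8.2]{BB14}. It needs only one more observation.

\begin{theorem}\label{thm_boundary}
The conclusions of Theorems~\ref{thm_minors}\ref{item_equality}
and~\ref{thm_hilbert} also hold for $\{i,j\}=\{r,r-1\}$.
\end{theorem}

\subsection{Flat extensions and related work}

The main task is to attach a flat family of finite schemes to a form $F$ with
coefficients in a ring, given that its catalecticant has constant rank $r$.
In \cite{BK24} this is done by controlling the annihilator of $F$ degree by degree.
That requires a reduction to finite Gorenstein base rings, duality over such rings,
relative apolarity, and relative versions of Macaulay's bound and Gotzmann's
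persistence. The theorems of \cite{Puc98} and \cite{BB14} are further inputs, and
the isomorphism with a subset of $\PP(\ccE)$ is treated by a separate study of
points and tangent vectors.

We use none of these steps. After dehomogenising with respect to a general linear
form, we let the variables act on the rows of the one given matrix.
The row module is free of rank $r$ from the start, so flatness needs no proof.
The construction works over any ring, so it gives the inverse of the isomorphism in
Theorem~\ref{thm_hilbert} directly.
Besides basic scheme theory, we only quote the existence of the Hilbert scheme and
the description of finite Gorenstein algebras as the self-dual ones.

The ingredients have the following origins.
\begin{itemize}
\item Lemma~\ref{lem_flat_extension} is a version, for rectangular matrices over a
  ring, of the flat extension theorem of Curto and Fialkow \cite{CF96}.
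  (There ``flat'' means rank preserving.)
  The proof by commuting operators is adapted from Laurent and Mourrain \cite{LM09}.
  Over a field, this technique is an established tool for computing Waring and
  cactus decompositions \cite{BCMT10}, \cite{BBM14}, \cite{BT20}, \cite{BJR26}.
\item Lemma~\ref{lem_linear_form} shows that the hypotheses of flat extension hold
  automatically in our range. It is the dual form of a special case of Green's
  hyperplane restriction theorem \cite{Gre89}, closely related to the
  Eakin--Sathaye theorem; see \cite{Cav22}. This case has a proof of a few lines,
  which we include.
\item The factorisation behind Proposition~\ref{prop_inclusion} is, for a single
  finite scheme, the usual reason why minors vanish on cactus varieties; compare
  \cite{Gal17}.
\item Recently Yang described Quot schemes of points inside Grassmannians by
  commuting matrices \cite[Thm~A]{Yan26}. Yang also proved that for
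  $d\geqslant2r-1$ the projection $\pi$ of \S\ref{sec_hilbert} is a closed
  immersion away from the $(r-1)$-th cactus variety \cite[Thm~C]{Yan26}.
  In the membership test \cite[Thm~B]{Yan26}, the existence of a suitable linear
  form and of commuting operators is required in addition to the rank condition.
  Here both are deduced from the minors, which identifies the image of $\pi$ as
  a scheme.
\end{itemize}

\subsection{Overview}

Section~\ref{sec_spans} recalls the definitions and proves
Theorem~\ref{thm_minors}\ref{item_inclusion}.
Section~\ref{sec_algebra} consists of two lemmas of linear algebra.
In Section~\ref{sec_constant_rank} we derive from them
Theorems~\ref{thm_minors}\ref{item_equality} and~\ref{thm_hilbert}.
Theorem~\ref{thm_boundary} is proved last, and nothing else depends on it.

\section{Finite families and their linear spans}\label{sec_spans}

As in \cite{BK24}, every base scheme $Q$ is a locally Noetherian $\kk$-scheme in
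which each non-empty closed subset contains a $\kk$-point.
Schemes of finite type over $\kk$ are examples.
By Nakayama's lemma, the vanishing of a coherent sheaf on $Q$, and hence the
surjectivity of a map of coherent sheaves, can be checked on the fibres at
$\kk$-points.

A \emph{family of degree $r$} over $Q$ is a closed subscheme
$\ccR\subset Q\times\PP V$ such that the projection $\phi\colon\ccR\to Q$ is finite
and its fibres over $\kk$-points have length $r$.
It comes with coherent sheaves and restriction maps
\[
  \ccE_e:=\phi_*\ccO_{\ccR}(e),\qquad
  \rho_e\colon\ccO_Q\otimes S_e\to\ccE_e .
\]
Both commute with every base change, because $\phi$ is affine.
In particular, the fibres of $\ccE_e$ at $\kk$-points have dimension $r$.
If the family is flat, then $\ccE_e$ is locally free of rank $r$.

\subsection{Minors vanish on the cactus scheme}

\begin{definition}[{\cite[\S\S3--4]{BK24}}]\label{def_cactus}
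A family $\ccR$ is \emph{independent} if $\rho_d$ is surjective.
Its \emph{linear span}
$\linspan{\nu_d(\ccR)}\subset Q\times\PP(S^{(d)}V)$ is then the zero scheme of the
linear forms in $\ker\rho_d$.
The \emph{cactus scheme} $\Ksch{r}$ is the smallest closed subscheme of
$\PP(S^{(d)}V)$ through which the projections
$\linspan{\nu_d(\ccR)}\to\PP(S^{(d)}V)$ factor, for all independent families of
degree at most $r$ over all bases.
The scheme $\Kflat{r}$ is defined in the same way using flat independent families.
\end{definition}

This is a rewording of the original definition.
There independence is imposed on the fibres over $\kk$-points, which is equivalent
by Nakayama's lemma. The equations of $\ccR$ of degree $0$ are also imposed on the
span, which changes nothing, since their products with $S_d$ lie in $\ker\rho_d$.
Note that $\Ksch{0}=\Kflat{0}=\emptyset$.

Let $\ccR$ be independent. Then $\linspan{\nu_d(\ccR)}=\Proj_Q\Sym\ccE_d$, and on
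this scheme the tautological form $\ccO\otimes S_d\to\ccO(1)$ factors through
$\ccE_d$. (We omit pullbacks from the notation.)
Composing with the multiplication $\ccE_i\otimes\ccE_j\to\ccE_d$ gives a pairing
$\mu$, and the catalecticant on $\linspan{\nu_d(\ccR)}$ is the composition
\begin{equation}\label{equ_factorisation}
  (\ccO\otimes S_i)\otimes(\ccO\otimes S_j)
  \xrightarrow{\ \rho_i\otimes\rho_j\ }
  \ccE_i\otimes\ccE_j
  \xrightarrow{\ \mu\ }\ccO(1).
\end{equation}

\begin{proposition}\label{prop_inclusion}
We have $\Kflat{r}\subset\Ksch{r}\subset\Ups{r}$ for all $r$, $i$ and $j$.
\end{proposition}

\begin{proof}
The first inclusion holds by definition.
Let $\ccR$ be an independent family of degree at most $r$.
Then $\bigwedge^{r+1}\ccE_i=0$, since this holds on the fibres at $\kk$-points.
By \eqref{equ_factorisation}, the catalecticant map
$\ccO\otimes S_i\to\ccO(1)\otimes S^{(j)}V$ on $\linspan{\nu_d(\ccR)}$ factors
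through $\ccE_i$. So its $(r+1)$-th exterior power is zero. In other words, the
minors of size $r+1$ vanish on $\linspan{\nu_d(\ccR)}$.
\end{proof}

\subsection{Flat families in an affine chart}

\begin{notation}\label{not_chart}
For a $\kk$-algebra $A$ put $P=A[t_1,\dotsc,t_n]$, and let $P_e\subset P$ be the
module of polynomials of degree \emph{at most} $e$.
Given a non-zero $\ell\in S_1$, we take the $t_a$ to be affine coordinates on
$\{\ell\neq0\}\subset\PP V$.
Division by $\ell^e$ identifies $A\otimes S_e$ with $P_e$, and the multiples of
$\ell$ in $A\otimes S_e$ with $P_{e-1}$.
\end{notation}

Near a given $\kk$-point of $Q$, a family $\ccR$ avoids a general hyperplane
$\{\ell=0\}$, because the fibre is finite and $\phi$ is a closed map.
Thus locally $Q=\Spec A$, $\ccR=\Spec P/I$, and $\rho_e$ is the natural map
$P_e\to P/I$. The next lemma is standard.

\begin{lemma}\label{lem_regularity}
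Let $\ccR$ be a flat family of degree $r\geqslant1$ over $Q$.
\begin{enumerate}
\item\label{item_surjective}
  If $e\geqslant r-1$, then $\rho_e$ is surjective.
\item\label{item_determined}
  If $e\geqslant r$, then $\ker\rho_e$ determines $\ccR$ among such families.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are local on $Q$, so we work in a chart as above.
For \ref{item_surjective} we may assume $A=\kk$.
If $P_e$ and $P_{e+1}$ have the same image in $P/I$, then this image contains $1$
and is stable under all $t_a$, so it is $P/I$.
Hence the dimensions of the images of $P_0,P_1,\dotsc$ start at $1$ and grow
strictly until they reach $r$.

For \ref{item_determined} let $J\subset I$ be the ideal generated by
$\ker\rho_e=I\cap P_e$.
By \ref{item_surjective} applied to $e-1$, we have $P_e\subset P_{e-1}+J$.
So $P_{e-1}+J$ is stable under all $t_a$ and equals $P$.
Therefore $I=(I\cap P_{e-1})+J=J$.
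\end{proof}

\section{Multiplication operators on the rows}\label{sec_algebra}

In this section we prepare the construction of a finite scheme from a form.
The lemma of \S\ref{sec_linear_form} will select an affine chart, and the lemma of
\S\ref{sec_flat_extension} will produce a subscheme of that chart.

\subsection{Contraction by a general linear form}\label{sec_linear_form}

For $\ell\in S_1$ and $w\in S^{(e)}V$, the contraction
$\ell\hook w\in S^{(e-1)}V$ is given by $(\ell\hook w)(q)=w(\ell q)$.
Thus it records the restriction of $w$ to $\ell S_{e-1}$.
We set $S^{(-1)}V=0$.

\begin{lemma}\label{lem_linear_form}
Let $W\subset S^{(e)}V$ be a linear subspace with $\dim W\leqslant e$.
Then contraction by a general $\ell\in S_1$ is injective on $W$.
\end{lemma}

\begin{proof}
Injectivity is an open condition, so it suffices to find one such $\ell$.
We use induction on $e$, the case $e=0$ being trivial.
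If some coordinate $\alpha_a$ is injective on $W$, we are done.
Otherwise each $\alpha_a\hook W\subset S^{(e-1)}V$ has dimension at most $e-1$, so a
general $\ell$ is injective on all these $n+1$ spaces.
Suppose $w\in W$ and $\ell\hook w=0$.
Then $\ell\hook(\alpha_a\hook w)=\alpha_a\hook(\ell\hook w)=0$.
Hence $\alpha_a\hook w=0$ for every $a$, and so $w=0$.
\end{proof}

\subsection{Flat extension over a ring}\label{sec_flat_extension}

Let $A$ and $P$ be as in Notation~\ref{not_chart}, and let $F\colon P_d\to A$ be
$A$-linear. For $p\in P_i$ define the \emph{row} $[p]\in\Hom_A(P_j,A)$ by
$[p](q)=F(pq)$. The \emph{row module} is $M=[P_i]=\{[p]\mid p\in P_i\}$.

\begin{lemma}\label{lem_flat_extension}
Suppose that $i,j\geqslant1$ and
\begin{itemize}
\item[\textup{(a)}] $M=[P_{i-1}]$,
\item[\textup{(b)}] each element of $M$ is determined by its restriction to $P_{j-1}$.
\end{itemize}
Then there is an ideal $I\subset P$ such that $P/I\simeq M$ as $A$-modules and
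$F(I\cap P_d)=0$.
\end{lemma}

\begin{proof}
Given $m\in M$, use (a) to write $m=[p]$ with $p\in P_{i-1}$, and set
$T_am=[t_ap]$. Then
\begin{equation}\label{equ_adjoint}
  (T_am)(q)=F(t_apq)=m(t_aq)\qquad\text{for } q\in P_{j-1}.
\end{equation}
By (b), $T_am$ does not depend on the choice of $p$, so $T_a$ is an $A$-linear
endomorphism of $M$. For $p\in P_{i-1}$ and $q\in P_{j-1}$ we get
\[
  (T_aT_b[p])(q)=[t_bp](t_aq)=F(t_at_bpq).
\]
This is symmetric in $a$ and $b$, so the operators commute by (a) and (b).
Thus $M$ is a $P$-module, with $t_a$ acting as $T_a$.

By induction on the degree of a monomial, the definition of $T_a$ and
\eqref{equ_adjoint} give, respectively,
\[
  p\cdot[1]=[p]\quad\text{for } p\in P_i,
  \qquad
  (q\cdot m)(1)=m(q)\quad\text{for } q\in P_j,\ m\in M.
\]
By the first formula $M\simeq P/I$, where $I$ is the annihilator of $[1]$.
The two formulas together give $F(pq)=[p](q)=(qp\cdot[1])(1)$.
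The products $pq$ span $P_d$, so $F(f)=(f\cdot[1])(1)$ for all $f\in P_d$.
This is zero when $f\in I$.
\end{proof}

\section{Catalecticants of constant rank}\label{sec_constant_rank}

We now combine the two lemmas to construct flat families over
$\Ups{r}\setminus\Ups{r-1}$. Their existence gives Theorem~\ref{thm_minors}, and
their uniqueness then gives Theorem~\ref{thm_hilbert}.

Recall that a morphism $Q\to\PP(S^{(d)}V)$ is an invertible quotient
$F\colon\ccO_Q\otimes S_d\to\ccL$.
By definition of the span, its graph lies in $\linspan{\nu_d(\ccR)}$ if and only if
$F(\ker\rho_d)=0$.

\subsection{From minors to flat families}

\begin{proposition}\label{prop_existence}
Let $i,j\geqslant r\geqslant1$. Every $\kk$-point $F_0$ of
$\Ups{r}\setminus\Ups{r-1}$ has an open neighbourhood $Q$ in this scheme, with a
flat independent family $\ccR$ of degree $r$ over $Q$, such that the graph of the
inclusion $Q\to\PP(S^{(d)}V)$ lies in $\linspan{\nu_d(\ccR)}$.
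\end{proposition}

\begin{proof}
The catalecticant of $F_0$ has a row space in $S^{(j)}V$ and a column space in
$S^{(i)}V$, both of dimension $r\leqslant i,j$.
By Lemma~\ref{lem_linear_form}, contraction by some $\ell$ is injective on both.
Dehomogenise with respect to $\ell$, and index the rows and columns by monomials in
the $t_a$. The choice of $\ell$ means that the columns indexed by $P_{j-1}$ have
rank $r$, and so do the rows indexed by $P_{i-1}$.
Choose $r$ independent columns and $r$ independent rows among these.
As the whole matrix has rank $r$, they meet in a submatrix with non-zero
determinant $\Delta$.

Let $Q=\Spec A$ be an affine neighbourhood of $F_0$ in $\Ups{r}\setminus\Ups{r-1}$
on which $\ccO(1)$ is trivial and the minor $\Delta$ is invertible.
The inclusion of $Q$ is then given by an $A$-linear map $F\colon P_d\to A$.
From any row of its catalecticant, subtract the unique $A$-linear combination of
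the chosen rows that agrees with it in the chosen columns.
Each remaining entry is, up to sign, a minor of size $r+1$ divided by $\Delta$, so
it is zero in $A$.
Hence the row module $M$ is free, with the chosen rows as a basis, and an element of
$M$ is determined by its entries in the chosen columns.

In particular, conditions (a) and (b) of Lemma~\ref{lem_flat_extension} hold.
We obtain an ideal $I$ such that $P/I$ is free of rank $r$ and $F(I\cap P_d)=0$.
The scheme $\ccR=\Spec P/I$ is finite over $Q$, hence closed in $Q\times\PP V$.
So it is a flat family of degree $r$.
It is independent by Lemma~\ref{lem_regularity}\ref{item_surjective}, and $F$
vanishes on $\ker\rho_d=I\cap P_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_minors}]
Item~\ref{item_inclusion} is Proposition~\ref{prop_inclusion}.
Assume $i,j\geqslant r$.
For each $1\leqslant s\leqslant r$, Propositions~\ref{prop_existence}
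and~\ref{prop_inclusion} give inclusions of schemes
\begin{equation}\label{equ_chain}
  \Ups{s}\setminus\Ups{s-1}\ \subset\ \Kflat{s}\ \subset\ \Ksch{s}\ \subset\ \Ups{s}.
\end{equation}
Every point of $\Ups{r-1}$ lies in $\Ups{s}\setminus\Ups{s-1}$ for some
$1\leqslant s\leqslant r-1$, and therefore in $\Kflat{r-1}$.
So $\Kflat{r-1}$, $\Ksch{r-1}$ and $\Ups{r-1}$ have the same support.
Remove this support from \eqref{equ_chain} with $s=r$.
The two ends of the chain become equal, which proves \ref{item_equality}.
\end{proof}

\subsection{The universal linear span}\label{sec_hilbert}

Assume $i,j\geqslant r\geqslant1$, and let $\ccR^{\univ}$ be the universal family
over the projective scheme $\ccH$.
Its maps $\rho_i$, $\rho_j$ and $\rho_d$ are surjective by
Lemma~\ref{lem_regularity}\ref{item_surjective}. Thus
\[
  L:=\linspan{\nu_d(\ccR^{\univ})}=\Proj_{\ccH}\Sym\ccE_d
\]
is a $\PP^{r-1}$-bundle over $\ccH$.
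A morphism $Q\to L$ is a pair $(\ccR,F)$, where $\ccR$ is a flat family of degree
$r$ over $Q$, and $F$ is an invertible quotient of $\ccO_Q\otimes S_d$ with
$F(\ker\rho_d)=0$. Let $\pi\colon L\to\PP(S^{(d)}V)$ be the projection
$(\ccR,F)\mapsto F$.

On $L$, the map $\mu$ of \eqref{equ_factorisation} is a pairing of two vector
bundles of rank $r$. Let $Z\subset L$ be the zero set of its determinant, and put
$U=L\setminus Z$.

\begin{theorem}\label{thm_isomorphism}
The projection $\pi$ restricts to an isomorphism $U\to\Ups{r}\setminus\Ups{r-1}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop_inclusion}, $\pi$ factors through $\Ups{r}$.
Since $\rho_i$ and $\rho_j$ are surjective, \eqref{equ_factorisation} shows that the
catalecticant and $\mu$ have the same rank at each point of $L$.
So $U$ is the preimage of the open subscheme $Y=\Ups{r}\setminus\Ups{r-1}$.

Let $(\ccR,F)$ be a morphism $Q\to U$.
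On $Q$ the pairing $\mu$ is perfect and $\rho_j$ is surjective.
Hence, for a local section $p$ of $\ccO_Q\otimes S_i$,
\[
  \rho_i(p)=0\iff F(p\,S_j)=0 .
\]
Thus $F$ determines $\ker\rho_i$, which determines $\ccR$ by
Lemma~\ref{lem_regularity}\ref{item_determined}.
That is, two morphisms $Q\to U$ are equal as soon as their compositions with $\pi$ are.

Proposition~\ref{prop_existence} gives sections of $U\to Y$ over an open cover of
$Y$. By the previous paragraph they agree on overlaps, so they glue to
$\sigma\colon Y\to U$ with $\pi\sigma=\id_Y$.
For the same reason, the equality $\pi\sigma\pi=\pi$ on $U$ implies
$\sigma\pi=\id_U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_hilbert}]
Let $R=\Spec B$ be a $\kk$-point of $\ccH$, and choose an affine chart containing
$R$. A $\kk$-point of $L$ over $R$ is a non-zero functional
$\lambda\colon B\to\kk$ up to scale, and at this point
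$\mu(b,b')=\lambda(bb')$.
The point lies in $U$ exactly when the $B$-linear map $B\to\Hom_{\kk}(B,\kk)$
sending $1$ to $\lambda$ is an isomorphism.
Such a $\lambda$ exists if and only if $B$ is Gorenstein
\cite[\S\S21.1--21.2]{Eis95}.
Hence the image of $U\to\ccH$ is $\ccH^{\Gor}$.
This map is smooth, since $U$ is open in a projective bundle.

Let $\ccE$ be the dual of $\ccE_d|_{\ccH^{\Gor}}$, so that the bundle of lines
$\PP(\ccE)$ is $L|_{\ccH^{\Gor}}$. Put $Z^{\Gor}=Z\cap\PP(\ccE)$.
Then $\PP(\ccE)\setminus Z^{\Gor}=U$, and Theorem~\ref{thm_isomorphism} completes
the proof.
\end{proof}

\begin{remark}
The radical of the form $\lambda(bb')$ is the largest ideal of $B$ killed by
$\lambda$, and each non-zero ideal of $B$ contains a one-dimensional ideal.
So $Z$ consists of the pairs $(R,F)$ with $F\in\linspan{\nu_d(R')}$ for some
$R'\subset R$ of length $r-1$. Thus $Z$ is the set removed in \cite{BK24}.

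Moreover, $\Ups{r}\setminus\Ups{r-1}$ is dense in $\Ups{r}$ when $n\geqslant1$.
Indeed, a form of rank $s<r$ comes from a scheme of length $s$ with a
non-degenerate $\lambda$. Add $r-s$ new reduced points, and add to $\lambda$ the
evaluations at these points multiplied by $\varepsilon\in\kk$.
The resulting form has rank $r$ for all $\varepsilon\neq0$.
\end{remark}

\subsection{The case \texorpdfstring{$d=2r-1$}{d=2r-1}}

When $j=r-1$, condition (b) of Lemma~\ref{lem_flat_extension} may fail.
For $i=r$ a symmetric form on the row module takes its place.

\begin{proof}[Proof of Theorem~\ref{thm_boundary}]
If $r=1$, then $d=1$ and all the schemes being compared are $\PP V$.
So let $r\geqslant2$. After transposing, we may assume $i=r$ and $j=r-1$.
The proofs above use $j\geqslant r$, rather than $j\geqslant r-1$, only through
Proposition~\ref{prop_existence}. That proposition still applies to the ranks $s<r$.
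It remains to prove its conclusion for rank $r$.

Apply Lemma~\ref{lem_linear_form} to the column space only, and choose a non-zero
minor of size $r$ in the rows indexed by $P_{r-1}$.
As before, we get a neighbourhood $\Spec A$ of $F_0$ over which
$M=[P_r]=[P_{r-1}]$ is free of rank $r$.
Since $j=r-1$, the module $M$ is the quotient of $P_{r-1}$ by the radical of the
symmetric form $F(pq)$. So $M$ carries a symmetric form $\beta$ with zero radical,
and $\beta(m,[q])=m(q)$ for $q\in P_{r-1}$. For $p,q\in P_{r-1}$ we have
\[
  \beta([t_ap],[q])=F(t_apq)=\beta([p],[t_aq]).
\]
Hence $T_a[p]=[t_ap]$, for $p\in P_{r-1}$, is a well-defined self-adjoint operator
on $M$. For fixed $a$ and $b$, the form
\[
  \omega(m,m')=\beta\bigl((T_aT_b-T_bT_a)m,\,m'\bigr)
              =\beta(T_bm,T_am')-\beta(T_am,T_bm')
\]
satisfies $\omega(m,m)=0$. It vanishes when $m=[p]$ with $p\in P_{r-2}$, because
then $T_aT_bm=[t_at_bp]=T_bT_am$.
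So $\omega$ descends to an alternating form on $N=M/[P_{r-2}]$.

Let $W_e$ be the image of $[P_e]$ in the fibre of $M$ at $F_0$.
Then $\dim W_{r-1}=r$, and $W_{e+1}=W_e+\sum_aT_aW_e$ for $0\leqslant e\leqslant r-2$.
So if one inclusion in the chain $0\subset W_0\subset\dotsb\subset W_{r-1}$ is an
equality, then so are all the later ones. It follows that
$\dim W_{r-2}\geqslant r-1$.
By Nakayama's lemma, $N$ is cyclic after shrinking $\Spec A$.
An alternating form on a cyclic module is zero. Thus $\omega=0$, and the operators
$T_a$ commute.

Again $M$ is a $P$-module with $p\cdot[1]=[p]$ for $p\in P_r$, so $M\simeq P/I$ for
the annihilator $I$ of $[1]$. For $p\in P_r$ and $q\in P_{r-1}$, self-adjointness gives
\[
  F(pq)=\beta(p\cdot[1],\,q\cdot[1])=\beta(pq\cdot[1],\,[1]).
\]
Therefore $F(I\cap P_d)=0$, and $\ccR=\Spec P/I$ is the required family.
\end{proof}

\end{document}
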